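# Horizontal fractional harmonic maps: regularity above order one half, and its failure at one half

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathbb P$ be the set of orthogonal projections of $\mathbb R^m$. Let $Z\subset\mathbb R^m$ be closed, let $P:Z\to\mathbb P$ be Lipschitz, and put $Q=I-P$. The main examples are a plane distribution on $Z=\mathbb R^m$ and the tangent planes of a closed submanifold $Z$.

Let $s>0$ and let $\Omega\subset\mathbb R^n$ be open. We consider maps $u:\mathbb R^n\to Z$ with
$$\int_{\mathbb R^n}|u|(1+|x|)^{-n-2s}<\infty,\qquad u,\ P(u)\in H^s_{\rm loc}(\Omega),$$
that solve
$$P(u)(-\Delta)^su=0\quad\text{in }\Omega.\tag{1}$$
This means that $\langle(-\Delta)^su,P(u)\varphi\rangle=0$ for all $\varphi\in C_c^\infty(\Omega;\mathbb R^m)$. The condition on $P(u)$ gives meaning to this pairing, and it is automatic if $s\le1$. Following Da Lio and Rivière [DR], for $s\ge\frac12$ we call $u$ *horizontal $s$-harmonic* if also
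$$Q(u)\nabla u=0\quad\text{in }\Omega.\tag{2}$$

### Previous results

**Plane distributions.** The main theorem of [DR], Theorem 1.1, asserts that for $n=1$ and $s=\frac12$ every horizontal $s$-harmonic map is $C^{0,\gamma}$ for all $\gamma<1$. (The exponent $-1/2$ printed there is a misprint for $1/2$.) The same paper proves this conclusion for $n=2$, $s=1$, using [R]. I know of no regularity theorem for general distributions at any other order.

**Closed manifolds, $n=2s$.** Regularity is due to Hélein [H], Da Lio–Rivière [DR2], Gastel–Scheven [GS], Da Lio [D] and Schikorra [S2]. The last paper also proves $\varepsilon$-regularity in Morrey spaces for nonlocal antisymmetric systems.

**Closed manifolds, $n>2s$.** Partial regularity of stationary solutions is known for general targets when $s=1$ [B, RS], $s=\frac12$ [Sc, MS] and $s=2$ [W]. For the other $s\in(0,1)$, Millot, Pegon and Schikorra [MPS] proved it for spheres. The recent refinements [KNS, HXZ] also concern spheres.

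### New results

We prove the conclusion of [DR, Theorem 1.1] at every order $s>\frac12$ in the critical dimension, together with $\varepsilon$-regularity in all dimensions. We then show that at $s=\frac12$ that theorem is **false as stated**, and we prove a corrected version.

Write $s=d+t$ with $d$ an integer and $0\le t<1$. Let $[w]^2_{s,B}$ denote $\int_B|\nabla^dw|^2$ if $t=0$, and
$$\iint_{B\times B}\frac{|\nabla^dw(x)-\nabla^dw(y)|^2}{|x-y|^{n+2t}}\,dx\,dy\qquad\text{if }t>0.$$

**Theorem 1.** Let $n,m\ge1$, $s>0$, $L\ge1$ and $0<\gamma<\min(1,2s)$. There is $\varepsilon=\varepsilon(n,m,s,L,\gamma)>0$ with the following property. Let $P$ be $L$-Lipschitz, let $u$ solve (1), and assume one of:

- **(H)** $s>\frac12$ and (2) holds;
- **(M)** $s<1$ and $|Q(z)(z'-z)|\le L|z'-z|^2$ for all $z,z'\in Z$.

Suppose that, for some $r_0>0$, all balls $B\Subset\Omega$ of radius $r\le r_0$ satisfy
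$$r^{2s-n}\big([u]_{s,B}^2+[P(u)]_{s,B}^2\big)\le\varepsilon^2.\tag{3}$$
Then $u\in C^{0,\gamma}_{\rm loc}(\Omega)$.

Maps into a closed $C^2$ submanifold are covered for every $s>0$: by (M) if $s<1$, and by (H) if $s\ge1$.

For $s<1$ and bounded $\Omega$, call $u$ *stationary* if the energy
$$\iint_{\mathbb R^{2n}\setminus(\Omega^c\times\Omega^c)}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy$$
is finite and is critical under compactly supported deformations of $\Omega$.

**Corollary 2.**

(a) If $s>\frac12$ and $n\le2s$, every horizontal $s$-harmonic map for a Lipschitz distribution is in $C^{0,\gamma}_{\rm loc}$ for all $\gamma<1$.

(b) Let $0<s<1$ and $n>2s$, and let $u$ be a stationary solution of (1) satisfying (H) or (M). For each $0<\gamma<\min(1,2s)$ there is a relatively closed set $\Sigma\subset\Omega$ with $\mathcal H^{n-2s}(\Sigma)=0$ and $u\in C^{0,\gamma}_{\rm loc}(\Omega\setminus\Sigma)$. In particular, this holds for stationary $s$-harmonic maps into every closed $C^2$ submanifold.

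**Theorem 3.** There is a $C^\infty$ distribution $P$ of 2-planes on $\mathbb R^3$, constant outside a compact set, with the following property. For every $\lambda\in(0,1]$ there is a bounded horizontal $\frac12$-harmonic map $u:\mathbb R\to\mathbb R^3$ such that:

- $u-z_0\in H^{1/2}(\mathbb R)$ for a constant $z_0$, and $\|(-\Delta)^{1/4}u\|_2^2=3\lambda$;
- no representative of $u$ is continuous at any point.

After translating the target by $z_0$, this contradicts [DR, Theorem 1.1]. It also contradicts the small-energy uniqueness theorem of [DR, §3.3], on which that theorem rests. The maps $x\mapsto u(x_1)$ satisfy (3) with $\varepsilon^2=C\lambda$. Hence the restriction $s>\frac12$ in (H) is sharp in every dimension. In particular, **unconditional regularity in the critical dimension $n=2s$ holds if and only if $n\ge2$.**

At the endpoint, regularity holds under a geometric hypothesis. Write $P'(z)[a]$ for the derivative of $P$ at $z$ in the direction $a$.

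**Theorem 4.** Suppose that $P$ is a $C^1$ field of orthogonal projections, with bounded derivative, on $\{\operatorname{dist}(\cdot,Z)<d_0\}$ for some $d_0>0$. Suppose that on this set
$$P'(z)[\nu]\,\nu=0\quad\text{whenever }P(z)\nu=0.\tag{G}$$
If $u:\mathbb R\to Z$ is horizontal $\frac12$-harmonic in $\Omega$ and $u-z_0\in H^{1/2}(\mathbb R)$ for a constant $z_0$, then $u\in C^{0,\gamma}_{\rm loc}(\Omega)$ for all $\gamma<1$.

Condition (G) says that a straight line normal to the distribution stays normal. It does not require integrability. It holds for the examples of [DR], where $P(z)$ projects onto $(\mathbb Cz)^\perp$, with $Z=\{|z|\ge c\}\subset\mathbb C^k$ and $c>0$. It also holds for closed $C^2$ submanifolds, with $P$ extended constantly along normals.

I do not claim that (G) is necessary. The *variational* horizontal maps of [DR] solve a different equation and are not treated here.

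**Sources of ideas.** Theorem 1 uses test functions obtained by projecting successively at finer scales. This is a variant of Tao's frequency-by-frequency gauge for wave maps [T], from which I also borrow frequency envelopes. The domain in Theorem 3 is modelled on the straight brushes of [AO]. Theorem 4 uses antisymmetry as in [R], and the minimizing Coulomb gauge of [H, S1].

## 2. Proof of Theorem 1

By scaling and translation, assume $B_8\subset\Omega$. We prove that $u\in C^{0,\gamma}(B_1)$. Fix $\chi\in C_c^\infty(B_5)$ with $\chi=1$ on $B_4$, and put
$$v=\chi u,\qquad \Pi=\chi P(u),\qquad w=(v,\Pi)\in H^s(\mathbb R^n).$$

Constants $C$, and those implicit in $\lesssim$, depend only on $n,m,s,L,\gamma$ and on fixed kernels, cutoffs and orders of differentiation. Constants $C'$ may also depend on $u$, $r_0$ and $\varepsilon$. Neither kind depends on points, on running frequency indices, or on the parameter $\tau$ introduced below.

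### 2.1. Frequency decomposition

Let $S_j$ have Fourier multiplier $\phi(2^{-j}\xi)$, where $\phi$ is smooth and radial, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. Put $w_0=S_0w$ and $w_i=S_iw-S_{i-1}w$ for $i\ge1$. We use the same notation for the pieces of $v$ and $\Pi$.

For a kernel $K$ write $K^{(j)}=2^{jn}K(2^j\cdot)$. Call a Schwartz kernel *annular* if its Fourier transform is supported in $\{\frac12\le|\xi|\le2\}$. Write $i\wedge j=\min(i,j)$.

With $R=n+3$, set
$$\eta_j(x)=2^{jn}(1+2^j|x|)^{-R},\qquad \rho_j(x)=2^{jn}(1+2^j|x|)^{-2R},\qquad \langle F\rangle_j=(\eta_j*|F|^2)^{1/2}.$$
We use three elementary facts:

- $\eta_i*\eta_j\lesssim\eta_{i\wedge j}$;
- $|K^{(j)}*F|\lesssim\langle F\rangle_j$ for Schwartz $K$;
- $\langle F\rangle_j(y)\le(1+2^j|x-y|)^{R/2}\langle F\rangle_j(x)$.

For $A_{ij}=\langle w_i\rangle_{i\wedge j}$ they give
$$|\nabla^kw_i|\lesssim2^{ik}A_{ii},\qquad \langle A_{il}\rangle_j\lesssim A_{ij}\quad(l\ge j).\tag{4}$$

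Let $\kappa=s-\frac12$ in case (H), and $\kappa=\min(s,1-s)$ in case (M). Then $\kappa>0$. Define the functions
$$e_j=\Big(\sum_{i\ge0}2^{2s(i-j)}A_{ij}^2\Big)^{1/2},\qquad b_j=\sum_{i\ge0}2^{s(i-j)-\kappa|i-j|}A_{ij},\qquad o_j=\sum_{i\ge0}\min(1,2^{i-j})A_{ij}.$$
By (4), Cauchy–Schwarz, and Young's inequality for sequences,
$$A_{jj}\le b_j\lesssim e_j,\qquad \langle e_l\rangle_j\lesssim2^{-s(l-j)}e_j\ \ (l\ge j),\qquad \sum_{l\ge j}2^{2s(l-j)}\langle b_l\rangle_j^2\lesssim e_j^2.\tag{5}$$
In case (M) we also have $o_j\le b_j$.

The function $o_j$ controls oscillation:
$$|\nabla^kS_jw|\lesssim2^{jk}o_j\ \ (k\ge1),\qquad \int\rho_j(x-y)|w(y)-S_jw(x)|^2dy\lesssim o_j(x)^2.\tag{6}$$
The first bound follows from (4). For the second, apply Minkowski's inequality to
$$w(y)-S_jw(x)=\sum_{i>j}w_i(y)+\sum_{i\le j}\big(w_i(y)-w_i(x)\big),$$
and use $|w_i(y)-w_i(x)|\lesssim2^{i-j}(1+2^j|x-y|)^{1+R/2}A_{ii}(x)$ for $i\le j$.

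**Lemma 5.** We have $\sup_j\|e_j\|_\infty<\infty$ and $\limsup_{j\to\infty}(\|e_j\|_\infty+\|o_j\|_\infty)\lesssim\varepsilon$.

*Proof.* Each $e_j$ is bounded because $w\in H^s$. Let $\tilde w=\chi_0\,(u,P(u))$, where $\chi_0\in C_c^\infty(B_7)$ equals $1$ on $B_6$. For $j\ge1$ we claim that
$$\sum_{i\ge j}2^{2si}\int_{B(x,2^{-j})}|\tilde w_i|^2\lesssim\sum_{k\ge1}2^{-k(n+1)}[\tilde w]^2_{s,B(x,2^{k-j})}.\tag{7}$$
Indeed, $\tilde w_i=2^{-di}K^{(i)}*F$, with $F=\nabla^d\tilde w$ and $K$ annular and tensor-valued. If $t>0$, the mean zero of $K$ and Cauchy–Schwarz give
$$\sum_{i\ge j}2^{2si}|\tilde w_i(y)|^2\lesssim\int\frac{|F(y-h)-F(y)|^2}{|h|^{n+2t}(1+2^j|h|)^{n+1}}\,dh,$$
which implies (7). If $t=0$, split $F$ into its restrictions to $B(x,2^{1-j})$ and to the surrounding dyadic annuli. Use Plancherel on the first piece and the decay of $K$ on the others.

For $x\in B_5$, apply (3) to the balls in (7) of radius at most $\min(r_0,1)$. The right side of (7) is then at most $C\varepsilon^22^{j(2s-n)}+C'2^{-j(n+1)}$.

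Next, $w=\chi\tilde w$, and $\|\chi-S_{i-3}\chi\|_\infty$ decays faster than any power of $2^{-i}$. Only the pieces $\tilde w_l$ with $|l-i|\le2$ contribute to the $i$-th piece of $(S_{i-3}\chi)\tilde w$. Hence
$$|w_i|\le C\sum_{|l-i|\le2}\langle1_{B_5}\tilde w_l\rangle_i+C'2^{-2si}.$$
Cover $B_5$ by balls of radius $2^{-j}$ with bounded overlap, and use (7) at level $j-2$. This gives
$$\limsup_{j\to\infty}\Big\|\sum_{i\ge j}2^{2s(i-j)}A_{ij}^2\Big\|_\infty\lesssim\varepsilon^2.$$
This controls the terms with $i\ge j$ in $e_j$ and $o_j$. It also shows that $\limsup_i\|A_{ii}\|_\infty\lesssim\varepsilon$. That controls the terms with $i<j$, which carry geometrically decaying weights. ∎

Take $\varepsilon$ small, and fix $j_0\ge4$ such that $e_j,o_j\le C\varepsilon\le1$ for $j\ge j_0$.

Put $\sigma=\min(s,\frac12)$. For $0<\tau<1$ define
$$\omega_j(x)=\big(\tau+2^{-j}+\operatorname{dist}(x,B_1)\big)^\gamma,\qquad M=\sup_{x,\ i\ge j\ge0}\frac{2^{\sigma(i-j)}A_{ij}(x)}{\omega_j(x)},\qquad X_j=M\omega_j.$$
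By Lemma 5, $M$ is finite. We will bound it independently of $\tau$. The weights satisfy
$$\omega_j(y)\le(1+2^j|x-y|)\,\omega_j(x),\qquad \omega_j\le\omega_i\le2^{\gamma(j-i)}\omega_j\quad(i\le j).\tag{8}$$
Since $0<\sigma,\gamma<1$, summing geometric series and using (4) gives
$$o_j\lesssim X_j,\qquad \langle o_i\rangle_j\lesssim\sum_l\min(1,2^{l-i})A_{lj}\lesssim2^{-\sigma(i-j)}X_j\quad(i\ge j).\tag{9}$$

Let $\pi$ be a smooth retraction of a neighbourhood of $\mathbb P$ onto $\mathbb P$. By (6), $\operatorname{dist}(S_j\Pi,\mathbb P)\lesssim o_j$ on $B_3$. So for $j\ge j_0$ we can define
$$P_j=\pi(S_j\Pi),\qquad Q_j=I-P_j\qquad\text{on }B_3.$$
By the chain rule,
$$\begin{gathered}|P_j-S_j\Pi|\lesssim o_j,\qquad |\nabla^kP_j|\lesssim2^{jk}o_j\quad(k\ge1),\\ |\nabla^k(P_j-P_{j-1})|\lesssim2^{jk}A_{jj}\quad(k\ge0,\ j>j_0).\end{gathered}\tag{10}$$
For the last bound, write $P_j-P_{j-1}=\int_0^1\pi'(S_{j-1}\Pi+\theta\Pi_j)[\Pi_j]\,d\theta$.

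### 2.2. The normal component is quadratic

**Lemma 6.** If $K$ is annular and $j\ge j_0$, then on $B_3$
$$|K^{(j)}*v|\lesssim b_j,\qquad |Q_j\,(K^{(j)}*v)|\le CX_jb_j+C'2^{-3sj}.$$

*Proof.* The first bound holds because only the $v_i$ with $|i-j|\le1$ contribute. For the second, fix $x\in B_3$.

*Case (M).* For almost all $z\in B(x,2^{-j})$ and $y\in B_4$,
$$|Q_j(x)(v(y)-v(z))|\le|\Pi(z)-P_j(x)|\,|v(y)-v(z)|+L|v(y)-v(z)|^2.$$
Insert this in $K^{(j)}*v(x)=\int K^{(j)}(x-y)(v(y)-v(z))\,dy$ and average over $z$. The region $y\notin B_4$ contributes at most $C'2^{-3sj}$, by the decay of $K$. By (6) and (10), the rest is at most $Co_j^2\lesssim X_jb_j$.

*Case (H).* Here $\sigma=\frac12$. Write $K=\sum_k\partial_kK_k$ with each $K_k$ annular. By (2), the compactly supported distribution $\partial_kv-\Pi\partial_kv$ vanishes in $B_4$. So, up to an error $C'2^{-3sj}$, the value $K^{(j)}*v(x)$ equals $2^{-j}\sum_kK_k^{(j)}*(\Pi\partial_kv)(x)$.

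Put $\bar v=\sum_{|i-j|\le2}v_i$ and expand $\Pi=S_{j-3}\Pi+\sum_{i\ge j-2}\Pi_i$ in $H^s$. By the Fourier supports, the last expression is
$$2^{-j}\sum_kK_k^{(j)}*(S_{j-3}\Pi\,\partial_k\bar v)(x)+2^{-j}\sum_k\sum_{i\ge j-2}K_k^{(j)}*(\Pi_i\,\partial_kS_{i+4}v)(x).$$
By Cauchy–Schwarz, (6) and (9), the second term is bounded by
$$C\sum_{i\ge j-2}2^{i-j}A_{ij}\langle o_{i+4}\rangle_j\lesssim X_j\sum_{i\ge j-2}2^{(i-j)/2}A_{ij}\lesssim X_jb_j.$$
In the first term, use $|S_{j-3}\Pi(y)-S_{j-3}\Pi(x)|\lesssim(1+2^j|x-y|)^2X_j(x)$. This shows that it equals $S_{j-3}\Pi(x)\,(K^{(j)}*v)(x)+O(X_jb_j)$. Finally, $|S_{j-3}\Pi-P_j|\lesssim X_j$. ∎

### 2.3. The tangential component

**Lemma 7.** For $j\ge j_0$ we have $|v_j|\le CX_je_j+C'2^{-2sj}$ on $B_2$.

*Proof.* Fix $x\in B_2$. By Lemma 6, it suffices to bound $a\cdot v_j(x)$ for unit vectors $a$ with $P_j(x)a=a$.

Put $f=(-\Delta)^sv\in H^{-s}$ and $f_i=(-\Delta)^sv_i$. On $B_3$ we have $(-\Delta)^su=f+g$ with $g$ bounded. There is a fixed annular $G$ with $2^{2sj}v_j=G^{(j)}*f$. Take $\chi_1\in C_c^\infty(B_3)$ equal to $1$ on $B_{5/2}$, and set
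$$\vartheta=\chi_1\,G^{(j)}(x-\cdot),\qquad \rho=\rho_j(x-\cdot),\qquad \eta=\eta_j(x-\cdot).$$
Then $|\nabla^k\vartheta|\lesssim2^{jk}\rho$ and $\rho X_j\le X_j(x)\eta$. The decay of $G$ gives
$$\big|2^{2sj}a\cdot v_j(x)-\langle f,\vartheta a\rangle\big|\le C'.\tag{11}$$

*Step 1: the test functions.* Define
$$\varphi_j=\vartheta P_ja,\qquad \varphi_l=P_l\varphi_{l-1}\quad(l>j).$$
Since $P_l$ is a contraction, (10) gives, for each multi-index $\beta$,
$$|\partial^\beta\varphi_l|\le|\partial^\beta\varphi_{l-1}|+C\sum_{k<|\beta|}2^{l(|\beta|-k)}|\nabla^k\varphi_{l-1}|.$$
Induction on $|\beta|$, with summation in $l$, yields $|\nabla^k\varphi_l|\lesssim2^{lk}\rho$. The increments are
$$\zeta_l:=\varphi_l-\varphi_{l-1}=(P_l-P_{l-1})\varphi_{l-1}=-Q_l\varphi_{l-1}.$$
Thus they are both normal and small:
$$\zeta_l=Q_l\zeta_l,\qquad |\nabla^k\zeta_l|\lesssim2^{lk}A_{ll}\,\rho.\tag{12}$$
By (4),
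$$\sum_{l>j}(1+l-j)\int\eta A_{ll}\lesssim\sum_{l>j}(1+l-j)A_{lj}(x)\lesssim e_j(x)\le1.\tag{13}$$

*Step 2: use of the equation.* By (1) and $\varphi_l=P_l\varphi_l$,
$$\langle f+g,\varphi_l\rangle=\langle f+g,(P_l-\Pi)\varphi_l\rangle.$$
We have $(\Pi-P_l)\varphi_l=\sum_{i>l}h^i$ in $L^2$, where $h^i=(P_i-P_{i-1})\varphi_l$. By (10), $\|\nabla^kh^i\|_2\lesssim2^{jn}2^{ik}\|w_i\|_2$.

Fix an integer $k>s$. The $p$-th frequency piece of $h^i$ has $L^2$ norm at most $C2^{jn}\min(1,2^{k(i-p)})\|w_i\|_2$. Young's inequality gives
$$\|(\Pi-P_l)\varphi_l\|_{H^s}^2\lesssim2^{2jn}\sum_{i>l}2^{2si}\|w_i\|_2^2\longrightarrow0\qquad(l\to\infty).$$
Therefore
$$\langle f+g,\varphi_j\rangle=-\sum_{l>j}\langle f+g,\zeta_l\rangle.\tag{14}$$

*Step 3: the increments.* By (12) and (13), the bounded function $g+\sum_{i<j_0}f_i$ contributes at most $C'$ to the right side of (14). Let $i\ge j_0$ and $l>j$. We claim that
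$$\Big|\int f_i\cdot\zeta_l\Big|\le2^{2s(i\wedge l)}\int\rho A_{ll}\Big(C(1+|i-l|)X_{i\wedge l}\,b_i+C'2^{-3si}\Big).\tag{15}$$
By (9) and (10), $|Q_l-Q_i|\lesssim|i-l|X_{i\wedge l}$. So, by Lemma 6, the expression in parentheses bounds $|Q_l(K^{(i)}*v)|$ on $B_3$ for annular $K$.

If $i\le l$, write $f_i=2^{2si}K^{(i)}*v$ and use (12).

If $i>l$, fix an integer $N\ge s$ and write $f_i=2^{(2s-2N)i}\Delta^N(K^{(i)}*v)$ with another annular $K$. Integrate by parts, and use
$$\Delta^N\zeta_l=\Delta^N(Q_l\zeta_l)=Q_l\Delta^N\zeta_l+O(2^{2Nl}X_lA_{ll}\rho).$$
Since $2^{(2s-2N)i+2Nl}\le2^{2sl}$, this proves (15).

We now sum (15) over $i$ and $l$. By (13), the terms containing $C'$ sum to at most $C'$.

For $i\ge j$, use $X_{i\wedge l}\le X_j$, $A_{ll}\le b_l$, and $2^{2s(i\wedge l)}=2^{si+sl-s|i-l|}$. By Young's inequality and (5), these terms sum to at most
$$CX_j(x)\sum_{l\ge j}2^{2sl}\langle b_l\rangle_j^2(x)\lesssim2^{2sj}X_j(x)e_j(x)^2.$$
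For $j_0\le i<j$, use $b_i\lesssim1$, (8) and (13). Since $\gamma<2s$, these terms sum to at most
$$CX_j(x)e_j(x)\sum_{i<j}(1+j-i)2^{2si+\gamma(j-i)}\lesssim2^{2sj}X_j(x)e_j(x).$$
As $|\langle g,\varphi_j\rangle|\le C'$, we conclude that
$$|\langle f,\varphi_j\rangle|\le C2^{2sj}X_j(x)e_j(x)+C'.\tag{16}$$

*Step 4: the initial error.* Let $\zeta=\vartheta a-\varphi_j=\vartheta\,(P_j(x)-P_j)a$. By (8)–(10), $|\nabla^k\zeta|\lesssim2^{jk}X_j(x)\eta$. Also $\|\zeta\|_1\lesssim1$, so $|\int f_0\cdot\zeta|\le C'$.

For $i\ge1$ we have $|f_i|\lesssim2^{2si}A_{ii}$ and $|\Delta^{-N}f_i|\lesssim2^{(2s-2N)i}A_{ii}$. Integrating by parts when $i>j$, we get
$$|\langle f,\zeta\rangle|\le CX_j(x)\sum_{i\ge1}2^{2s(i\wedge j)}A_{ij}(x)+C'\le C2^{2sj}X_j(x)e_j(x)+C'.$$
Together with (11) and (16), this proves the lemma. ∎

### 2.4. Conclusion

Let $M[v]$, $M[\Pi]$ and $o_i[v]$ be defined like $M$ and $o_i$, using only the indicated component of $w$. Then $M\le M[v]+M[\Pi]$, and (6) and (9) hold for each component.

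Summing over cubes of side $2^{-j}$, and using (8) and $R-2>n$, gives
$$\langle\omega_jF\rangle_j\lesssim\omega_j\,\|\langle F\rangle_j\|_\infty.\tag{17}$$

Let $i\ge j\ge j_0$. Since $\omega_j\ge1$ outside $B_2$, Lemma 7 gives, on all of $\mathbb R^n$,
$$|v_i|\le CM\omega_je_i+C'2^{-2si}+\omega_j|v_i|.$$
Apply $\langle\cdot\rangle_j$ and use (17), (5), and the bounds $A_{ij}\le2^{-s(i-j)}e_j$ and $2^{-2sj}\le\omega_j$. We obtain
$$\langle v_i\rangle_j\le(C\varepsilon M+C')\,2^{-s(i-j)}\omega_j.$$
The indices $j<j_0$ contribute at most $C'$ to $M$, by Lemma 5. Hence
$$M[v]\le C\varepsilon M+C'.$$

On $B_4$ we have $|\Pi(y)-\Pi(z)|\le L|v(y)-v(z)|$. Averaging as in case (M) of Lemma 6 gives $|\Pi_i|\le Co_i[v]+C'2^{-2si}$ on $B_2$. Thus, on $\mathbb R^n$,
$$|\Pi_i|\le Co_i[v]+C'2^{-2si}+\omega_j|\Pi_i|.$$
By (9) and (17), $M[\Pi]\le CM[v]+C'$.

Altogether $M\le C\varepsilon M+C'$. Choose $\varepsilon$ with $C\varepsilon\le\frac12$. Since $M$ is finite, $M\le2C'$. Letting $\tau\to0$ and using (4), we find
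$$|v_j|+2^{-j}|\nabla v_j|\le C'2^{-\gamma j}\quad\text{on }B_1.$$
Summing over $j$ gives $u=v\in C^{0,\gamma}(B_1)$. ∎

## 3. Proof of Corollary 2

(a) If $n\le2s$, then (3) holds on every relatively compact subdomain for small $r_0$, by absolute continuity of the integral.

(b) Let $U$ be the Caffarelli–Silvestre extension of $u$ to $\mathbb R^{n+1}_+$, and set
$$\Theta(x,r)=r^{2s-n}\int_{B_r^+(x,0)}y^{1-2s}|\nabla U|^2.$$
We use the following facts about $\mathbb R^m$-valued maps of finite energy [MPS, Section 2]. For $r<\operatorname{dist}(x,\partial\Omega)$:

- $\Theta(x,r)$ is finite;
- $r^{2s-n}[u]^2_{s,B(x,r/2)}\le C\Theta(x,r)$;
- if $u$ is stationary, $\Theta(x,r)$ is nondecreasing in $r$.

Suppose that $\Theta(x_0,r)\to0$ as $r\to0$. For $|x-x_0|<r/2$ and $r'\le r/2$, monotonicity gives $\Theta(x,r')\le2^{n-2s}\Theta(x_0,r)$. Since $[P(u)]_{s,B}\le L[u]_{s,B}$, condition (3) holds near $x_0$. So $u$ is $C^{0,\gamma}$ near $x_0$.

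Let $\Sigma$ be the relatively closed set of points near which $u$ is not $C^{0,\gamma}$. At each point of $\Sigma$, the locally integrable function $1_{\{y>0\}}y^{1-2s}|\nabla U|^2$ has positive $(n-2s)$-dimensional density. The set of such points is $\mathcal H^{n-2s}$-null [EG, §2.4.3]. ∎

## 4. Proof of Theorem 3

Let $\mathbb H$ be the upper half-plane. For $u\in z_0+H^{1/2}(\mathbb R)$, let $U$ be the Poisson extension and put $(V_1,V_2)=(\partial_2U,-\partial_1U)$. By Green's formula, (1) and (2) with $s=\frac12$ are equivalent to
$$\int_{\mathbb H}\partial_kU\cdot\partial_k(P(U)\Phi)=0,\qquad \int_{\mathbb H}V_k\cdot\partial_k(Q(U)\Phi)=0\tag{18}$$
for all $\Phi\in C_c^\infty(\overline{\mathbb H};\mathbb R^m)$ whose trace is supported in $\Omega$. Repeated indices $k$ are summed over $1,2$.

The mechanism of the example can be seen in $F(z)=\log\log(i/z)$ near $0\in\partial\mathbb H$. This function is unbounded, has finite Dirichlet integral, and satisfies $F'=-e^{-F}/z$. On the real axis, $\partial_1F$ is therefore tangent, and $\partial_2F$ normal, to the smooth line field $w\mapsto\mathbb Re^{-i\operatorname{Im}w}$. We now construct a global, bounded and nowhere continuous example.

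### 4.1. The distribution

On $\mathbb C\setminus\{0\}$ consider the nonvanishing vector field
$$X(z)=\Big(i+\frac{(|z|-1)(2-|z|)}{|z|}\Big)z.$$
Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$. Take $\chi\in C_c^\infty((\mathbb C\setminus\{0\})\times\mathbb R;[0,1])$ equal to $1$ near $\mathcal A=\{1\le|z|\le2\}\times\{0\}$. Let $P$ be the projection onto the plane orthogonal to
$$\mathbf n(z,x_3)=\big(\chi\,(i+x_3)X(z),\ 1-\chi\big).$$
The field $\mathbf n$ is smooth, never vanishes, and is constant outside a compact set. On $\mathcal A$, the vector $(X,0)$ is tangent and $(iX,0)$ is normal. Near $\mathcal A$ we have $\mathbf n\cdot\operatorname{curl}\mathbf n=|X|^2$, so the distribution is a contact structure there.

### 4.2. A slit domain

For $0<c<1$ put
$$h(c)=\log\big(c(1-c)\big)+\sum_{k\ge1}\frac{\sin^2(2^k\pi c)}k\ \in(-\infty,+\infty],$$
and set $h(0)=h(1)=-\infty$. The function $h$ is lower semicontinuous. It has two further properties.

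**(i) $h=+\infty$ almost everywhere.** Indeed, $\sum1/k$ diverges, while $\sum k^{-1}\cos(2^{k+1}\pi c)$ converges in $L^2$, hence almost everywhere along a subsequence.

**(ii) At each $c_*\in[0,1]$, each one-sided lower limit of $h$ is at most $h(c_*)$.** On the chosen side take $c_N\in2^{-N}\mathbb Z$ with $0<|c_N-c_*|\le2^{-N}$. At $c_N$ the terms with $k\ge N$ vanish. So the series at $c_N$ exceeds the series at $c_*$ by at most $\pi\sum_{k<N}2^{k-N}/k$, which tends to $0$.

Let $r(t)=1+(1+e^{-t})^{-1}$, so that $r'=(r-1)(2-r)$. The map
$$\Psi(t,c)=r(t)e^{i(t+\lambda c)}$$
is a diffeomorphism of $\mathbb R\times(0,1)$ onto an open subset of $\{1<|z|<2\}$. It satisfies $\partial_t\Psi=X(\Psi)$ and has Jacobian $\lambda rr'$. Define
$$D=\Psi\big(\{(t,c):0<c<1,\ t<h(c)\}\big).$$

The set $\{t<h(c)\}$ is open. Any compact subset can be translated within it, in the negative $t$ direction, into the convex subset $\{t<\log(c(1-c))\}$. So $D$ is a simply connected domain. By (i), its area is $3\lambda/2$.

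### 4.3. The solution

Let $F:\mathbb H\to D$ be a Riemann map, let $U=(F,0)$, and let $u$ be the boundary trace of $U$. Then $u$ is bounded, $U$ is its Poisson extension, and
$$\|(-\Delta)^{1/4}u\|_2^2=\int_{\mathbb H}|\nabla F|^2=2|D|=3\lambda.$$

We can arrange that $u-z_0\in L^2(\mathbb R)$. A Riemann map $F_0$ from the unit disc onto $D$ has trace in $H^{1/2}(S^1)$. So for almost every $\zeta_0\in S^1$,
$$\int_{S^1}\frac{|F_0(\zeta)-F_0(\zeta_0)|^2}{|\zeta-\zeta_0|^2}\,|d\zeta|<\infty.$$
Let $F$ be $F_0$ composed with the Cayley transform that sends $\infty$ to such a $\zeta_0$. Since $dx=2|\zeta-\zeta_0|^{-2}|d\zeta|$, we may take $z_0=(F_0(\zeta_0),0)$.

We verify (18). The $\mathbb C$-components of $P(U)\Phi$ and $Q(U)\Phi$ have the form $aX(F)$ and $b\,iX(F)$. Here $a$ and $b$ are real, bounded and smooth in $\mathbb H$, with finite Dirichlet integral. By the Cauchy–Riemann equations, $V_k=(i\partial_kF,0)$. So both identities in (18) reduce to
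$$\int_{\mathbb H}\partial_kF\cdot\partial_k\big(aX(F)\big)=0$$
for such functions $a$.

Put $\tilde a=a\circ F^{-1}$. By conformal invariance, this integral equals the absolutely convergent integral
$$\int_D\operatorname{div}(\tilde aX)=\lambda\int_0^1\int_{-\infty}^{h(c)}\partial_t\big(rr'\,\tilde a\circ\Psi\big)\,dt\,dc.$$
By (i), for almost every $c$ the inner integral runs over all of $\mathbb R$. It then vanishes, because $\tilde a$ is bounded and $rr'\to0$ at $\pm\infty$. Hence $u$ is horizontal $\frac12$-harmonic on $\mathbb R$.

### 4.4. Discontinuity at every point

**Claim.** If a path in $D$ converges to a point of $\partial D$, then its coordinates $(t,c)$ converge to $(h(c_*),c_*)$ for some $c_*\in(0,1)$ with $h(c_*)$ finite.

The limit point is nonzero, so the continuous argument $t+\lambda c$ has a finite limit. The modulus $r(t)$ also converges. Hence $(t,c)\to(t_*,c_*)\in\mathbb R\times[0,1]$. Since the limit is not in $D$, we have $t_*\ge h(c_*)$.

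Suppose $t_*>T>h(c_*)$ for some $T$. Eventually $h(c)>t>T$ along the path, and in particular $c\ne c_*$. By the intermediate value theorem, $h>T$ on a one-sided punctured neighbourhood of $c_*$. This contradicts (ii) and proves the claim.

Now let $J\subset\mathbb R$ be any interval. By the theorems of Fatou and of F. and M. Riesz, $F$ has distinct nontangential limits at two points $x_1<x_2$ of $J$. Let $G\subset\mathbb H$ be the half-disc with diameter $[x_1,x_2]$, and let $\Gamma$ be its open semicircle. By the claim, the coordinate $c$ along $F(\Gamma)$ has two distinct limits $c_1,c_2$ at the ends.

By Sard's theorem and (i), this coordinate has a regular value $c$ strictly between $c_1$ and $c_2$ with $h(c)=+\infty$. That value is attained a finite, odd number of times. Thus the curve
$$t\longmapsto F^{-1}(\Psi(t,c)),\qquad t\in\mathbb R,$$
crosses $\Gamma$ transversally an odd number of times. One of its two ends therefore lies in $G$.

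It follows that $F(G)$ contains a spiral accumulating on a whole circle, either $|z|=1$ or $|z|=2$. Hence $\operatorname{diam}F(G)\ge2$.

Such half-discs $G$ exist in every neighbourhood of every $x_0\in\mathbb R$. If a representative of $u$ were continuous at $x_0$, its Poisson extension would have a limit at $x_0$. This is impossible. ∎

## 5. Proof of Theorem 4

Let $U(x,y)$ be the Poisson extension of $u$. The mean value property and the Poincaré and trace inequalities give
$$\operatorname{dist}(U(x,y),Z)\le C\|\nabla U\|_{L^2(B^+_{2y}(x,0))}.$$
The right side tends to $0$ with $y$, uniformly in $x$. So $\Pi=P(U)$ is defined near the axis, and (G) applies there. From now on, constants depend only on $m$ and $\sup|P'|$.

Let $0<\delta<1$. Rescaling around a point of $\Omega$, assume that the preceding statements hold on $B_2^+$, that $[-2,2]\subset\Omega$, and that $\|\nabla U\|_{L^2(B_2^+)}\le\delta$.

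### 5.1. The structure of the system

With $V_k$ as in (18), put
$$\tau_k=\Pi\,\partial_kU,\qquad \nu_k=(I-\Pi)V_k,\qquad \omega_k=\tau_k+\nu_k,\qquad S=2\Pi-I.$$
Then $\partial_1U=\tau_1-\nu_2$ and $\partial_2U=\tau_2+\nu_1$, so $|\omega|=|\nabla U|$. Since $U$ is harmonic, the second derivatives cancel in $\operatorname{curl}\omega=\partial_1\omega_2-\partial_2\omega_1$. Hence
$$|\operatorname{curl}\omega|\le C|\omega|^2\quad\text{in }B_2^+.\tag{19}$$

Adding the two identities in (18) gives $\operatorname{div}\omega=\partial_k\Pi\,(\partial_kU-V_k)$ *in the Neumann sense*. This means that test functions need not vanish on the axis.

We have $\partial_1U-V_1=S\omega_1-\omega_2$ and $\partial_2U-V_2=S\omega_2+\omega_1$. Writing $P'=P'(U)$, we obtain
$$\operatorname{div}\omega=(\partial_k\Pi)S\omega_k+P'[\nu_k]\omega_k+E,\qquad E=P'[\Pi\omega_2]\omega_1-P'[\Pi\omega_1]\omega_2.$$
The term $E$ is bilinear and alternating in $(\omega_1,\omega_2)$. The matrices $(\partial_k\Pi)S=\frac12(\partial_kS)S$ are antisymmetric, because $S=S^T$ and $S^2=I$.

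By (G), $P'[\nu_k]\omega_k=T_k\omega_k$, where $T_ka=P'[(I-\Pi)a]\tau_k$. The matrices $T_k$ are also antisymmetric. Indeed, $T_ka$ is normal because $\Pi P'[\cdot]\Pi=0$. So, with $\nu=(I-\Pi)a$,
$$a\cdot T_ka=\nu\cdot P'[\nu]\tau_k=P'[\nu]\nu\cdot\tau_k=0.$$

Thus, in the Neumann sense,
$$\operatorname{div}\omega=W_k\omega_k+E,\qquad W_k\in so(m),\quad |W|\le C|\omega|,\quad |E|\le C|\omega_1\wedge\omega_2|.\tag{20}$$

Define
$$Y(\varrho)=\sup_{B(z,r)\subset B_\varrho}\frac1r\int_{B(z,r)\cap\mathbb H}|\omega|,\qquad J(\varrho)=\int_{B_\varrho^+}|\omega_1\wedge\omega_2|,$$
and write $Y=Y(2)$ and $J=J(2)$. Then $Y+J\le C\delta$. The mean value property of $\nabla U$ gives
$$y|\omega|\le CY\quad\text{on }B_1^+.\tag{21}$$

### 5.2. Gauge and decomposition

By the direct method, choose $O\in H^1(B_1^+;SO(m))$ minimizing the $L^2$ norm of
$$A=(\nabla O)O^T+OWO^T.$$
Comparison with $O=I$ gives $\|A\|_2+\|\nabla O\|_2\le C\delta$. The variations $e^{t\alpha}O$ give $\int A\cdot\nabla\alpha=0$ for all smooth $so(m)$-valued $\alpha$, with no boundary condition. Hence $A=(-\partial_2\xi,\partial_1\xi)$ with $\xi\in H_0^1(B_1^+)$. Hardy's inequality gives $\|\xi/y\|_2\le C\delta$.

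Set $\tilde\omega=O\omega$. By (19) and (21),
$$\|y\operatorname{curl}\tilde\omega\|_{L^2(B_1^+)}\le C\delta Y.\tag{22}$$
The right side of (20) is in $L^1$, so bounded $H^1$ test functions are allowed. Testing with $O^T\Phi$ gives, in the Neumann sense,
$$\operatorname{div}\tilde\omega=A_k\tilde\omega_k+OE=\operatorname{div}H+\mu,$$
where
$$H=(\xi\tilde\omega_2,-\xi\tilde\omega_1),\qquad \mu=OE-\xi\operatorname{curl}\tilde\omega.$$
To justify the second equality, approximate $\xi$ in $H_0^1$ by functions in $C_c^\infty(B_1^+)$, and use Hardy's inequality, (21) and (22). The same estimates give
$$\|H\|_2\le C\delta Y,\qquad \|\mu\|_1\le C(J+\delta^2Y).$$

Extend $\tilde\omega_1,H_1,\mu$ evenly, and $\tilde\omega_2,H_2$ oddly, to $B_1$. The divergence equation then holds in $B_1$. Only the odd part of a test function contributes to $\operatorname{curl}\tilde\omega$, and that part lies in $H_0^1(B_1^+)$. So (22) and Hardy's inequality give $\|\operatorname{curl}\tilde\omega\|_{H^{-1}(B_1)}\le C\delta Y$.

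Solving the Dirichlet problems in $B_1$ with right sides $\operatorname{div}H$ and $\operatorname{curl}\tilde\omega$, we obtain
$$\tilde\omega=p+\beta+h,\qquad p=\frac{z}{2\pi|z|^2}*(1_{B_1}\mu),\qquad \|\beta\|_{L^2(B_1)}\le C\delta Y,$$
where $h$ is divergence-free and curl-free, hence harmonic. For every disc,
$$\int_{B(z,r)}|p|\le Cr\|\mu\|_1.\tag{23}$$
Consequently $\sup_{B_{1/2}}|h|\le C\|h\|_{L^1(B_1)}\le C(Y+J)$.

The alternating term is controlled by
$$\int_{\mathbb R^2}|p_1\wedge p_2|\le C\|\mu\|_1^2.\tag{24}$$
By bilinearity and Fubini, it is enough to bound
$$\int_{\mathbb R^2}\frac{|\det(z-a,z-b)|}{|z-a|^2|z-b|^2}\,dz$$
uniformly in $a\ne b$. This integral is finite, since the numerator is at most $|a-b|\min(|z-a|,|z-b|)$. It is independent of $a$ and $b$ by invariance under similarities. This proves (24).

### 5.3. Decay

Put $q=\beta+h$, so that $\|q\|_{L^2(B_{1/2})}\le C(Y+J)\le C\delta$. Rotations preserve $|\omega_1\wedge\omega_2|$, and
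$$|\tilde\omega_1\wedge\tilde\omega_2|\le|p_1\wedge p_2|+C(|\tilde\omega|+|q|)|q|.$$
For $0<\theta\le\frac12$, (23) and (24) therefore give
$$J(\theta)\le C\delta(Y+J),\qquad Y(\theta)\le CJ+C(\delta+\theta)Y.$$

Take $\delta=\theta^2$ and set $\Lambda(\varrho)=Y(\varrho)+\theta^{-1}J(\varrho)$. Then
$$\Lambda(\theta)\le C\theta\,\Lambda(2),$$
with $C$ independent of $\theta$. Given $\gamma<1$, choose $\theta$ so that $C\theta\le(\theta/2)^\gamma$.

The estimate applies at all smaller scales. Iteration gives $\Lambda(\varrho)\le C'\varrho^\gamma$, locally uniformly in the centre. By the mean value property, $|\nabla U(x,y)|\le C'y^{\gamma-1}$ for small $y$, locally uniformly in $x\in\Omega$. Integrating along three sides of a square based on the axis gives $u\in C^{0,\gamma}_{\rm loc}(\Omega)$. ∎
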